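\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\rV}{\mathrm{V}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dir}[2]{(\!(#1,#2)\!)}

\title{Invariant measure and mixing for the stochastic Navier-Stokes equations in 2D domains without the Poincar\'e inequality}
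\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the undamped stochastic Navier-Stokes equations, with the no-slip condition, in a simply connected planar domain whose width at distance $|x|$ from the origin is $O(|x|^a)$, $a<1/2$. If the width is unbounded, the Poincar\'e inequality fails and the Stokes operator has no spectral gap. For every viscosity, and for a force and a noise of any size which decay at infinity, we construct an invariant measure on the space of finite energy flows. If the noise acts on finitely many suitable modes, this measure is unique and attracts every finite energy solution, at a polynomial rate for decaying data. No regularity of the boundary is needed.
\end{abstract}

\section{Introduction}

The Krylov-Bogoliubov method builds an invariant measure from two ingredients: a bound on the solutions which is uniform in time, and some form of compactness. For the 2D stochastic Navier-Stokes equations in a bounded domain both come from the Stokes operator, which is strictly positive and has a compact resolvent, see Flandoli \cite{F}. Brze\'zniak and Li \cite{BL}, for additive noise, and Brze\'zniak, Motyl and Ondrej\'at \cite{BMO}, for multiplicative noise, showed that the compact resolvent can be given up. Using weak topologies, an idea which goes back to Maslowski and Seidler \cite{MS}, they found invariant measures in domains satisfying the Poincar\'e inequality. The same can be done on the whole plane once a damping term is added, see also \cite{BF}.

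Uniqueness and mixing are well understood in bounded domains, see \cite{FM,EMS,HM} and the book \cite{KS}. In unbounded domains they are recent. Nersesyan \cite{N} proved exponential mixing in Poincar\'e domains for a bounded noise. For white noise, polynomial mixing was proved by Nersesyan and Zhao \cite{NZ} for the damped equations in $\R^2$, and by Zhao \cite{Z} in a strip, by a method which covers other Poincar\'e domains as well.

In all these works the linear part of the equation has a \emph{spectral gap}, supplied either by the Poincar\'e inequality or by the damping. The gap bounds the energy, it makes large fluctuations relax exponentially fast, and it contracts the modes which the noise does not reach. The aim of this paper is to prove existence, uniqueness and mixing without it, at an arbitrary Reynolds number. We know of no earlier uniqueness or mixing theorem of this kind.

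We consider the equations
\begin{equation}\label{eq:NS}
du+\big(\nu Au+B(u,u)\big)\,dt=f\,dt+\sum_l\sigma_l\,dW_l,\qquad u(0)=u_0\in\rH,
\end{equation}
where $A$ is the Stokes operator with the no-slip condition and $\rH$ is the usual space of finite energy flows. The domain $\cO\subsetneq\R^2$ is simply connected and satisfies
\begin{equation}\label{eq:width}
\delta(x):=\operatorname{dist}(x,\partial\cO)\le C_\cO(1+|x|)^a,\quad x\in\cO,\qquad\text{for some }a<\tfrac12 .
\end{equation}
Among simply connected domains, the Poincar\'e domains are those with $a=0$. Our main result, Theorem \ref{thm:main}, says the following for every $\nu>0$. If $f$ and the $\sigma_l$ decay at infinity, then \eqref{eq:NS} has an invariant measure on $\rH$. If, moreover, the range of the noise contains a certain finite dimensional space, then this measure is unique and the law of every solution converges to it. For decaying $u_0$ the rate is polynomial. Some decay of the noise is necessary: in Appendix \ref{app:counter} we show that if $\delta$ is unbounded, then a single Brownian motion can leave \eqref{eq:NS} with no invariant measure on $\rH$.

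\begin{example}
Condition \eqref{eq:width} holds for the widening channels $\{|x_2|<(1+|x_1|)^a\}$, $0<a<1/2$, for the domains $\{x_2>|x_1|^b\}$, $b>2$, and for simply connected junctions of finitely many such outlets, however rough their walls are. These domains contain arbitrarily large discs, so $0$ belongs to the spectrum of $A$. Steady flows in widening channels were studied by Ladyzhenskaya and Solonnikov \cite{LS}.
\end{example}

The proof has three steps. First, we have to localise the energy in spite of the pressure and of the no-slip condition. We do so by asking where the Stokes flow would dissipate it. For a weight $\rho$ we put
\[
F_\rho(u)=2\int_0^\infty\!\!\int_\cO\rho\,|\nabla e^{-tA}u|^2\,dx\,dt .
\]
The linear part of the balance for $F_\rho$ is exact, and in Proposition \ref{prop:M} we show that the nonlinear part is a small commutator. This is related to Zelik's use of an auxiliary Stokes problem in a strip \cite{Ze}.

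Second, let $F_j$ be the energy beyond a distance of order $2^j$. We prove that $\sum_{j\le J}2^{j-J}e^{\lambda F_j}$ is a supermartingale up to a growth rate of order $2^{-J}$, see Proposition \ref{prop:Lyap}. This rate is much smaller than the viscous rate $2^{-2aJ}$ at that distance, and this is what replaces the gap.

Third, we compare two solutions by a generalised coupling, in the sense of \cite{H,GMR,KSch}. Rare large fluctuations travel beyond the reach of the noise and amplify the difference of the solutions, and we cannot bound the mean of this amplification. We therefore raise the local energies of the difference to a small power, a device reminiscent of the fractional moment method \cite{AM}, and multiply them by the functions from the second step. The sum over all distances is a supermartingale, see Proposition \ref{prop:Phi}.

Let us also say what is not proved. The half-plane, exterior domains and $\R^2$ are not covered, and we do not know whether the exponent $1/2$ is optimal. It has a heuristic meaning: an eddy of size $\delta$, fed during its viscous life time $\delta^2$, can reach a speed of order one and travel a distance $\delta^2$, and we need this to be small compared with $|x|$. Finally, our exponent of mixing is small, whereas in a strip every exponent is admissible \cite{Z}.

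The paper is organised as follows. Section \ref{sec:prel} contains the notation and weighted estimates for the Stokes flow. In Section \ref{sec:SNS} we list the assumptions. The localised energies are studied in Section \ref{sec:F}, and an invariant measure is constructed in Section \ref{sec:ex}. In Section \ref{sec:cont} we prove that the law of the solution depends continuously on the initial state, uniformly in time. The main result is stated and proved in Section \ref{sec:mix}.

\section{Preliminaries}\label{sec:prel}

Let $\cV$ be the space of divergence free fields in $C_c^\infty(\cO,\R^2)$, and let $\rH$ and $\rV$ be its closures in $L^2$ and $H^1$. We write $(\cdot,\cdot)$ and $|\cdot|_\rH$ for the inner product and the norm in $L^2$, and $\dir uv=(\nabla u,\nabla v)$, $\|u\|^2=\dir uu$. The Stokes operator $A$ is the self-adjoint operator in $\rH$ associated with the form $\dir\cdot\cdot$ on $\rV$. It is injective, so that
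\[
u^t:=e^{-tA}u\to0\quad\text{in $\rH$ as }t\to\infty .
\]
We put $\langle B(u,v),w\rangle=b(u,v,w)=\int(u\cdot\nabla v)\cdot w$. For a function $\rho\ge0$ we write
\[
|v|_\rho^2=\int_\cO\rho|v|^2\,dx,\qquad D_\rho(v)=|\nabla v|^2_\rho .
\]

We use Ancona's Hardy inequality \cite{A}: in every simply connected domain $\cO\ne\R^2$,
\begin{equation}\label{eq:Hardy}
\int_\cO\varphi^2\delta^{-2}\,dx\le16\int_\cO|\nabla\varphi|^2\,dx,\qquad\varphi\in H^1_0(\cO).
\end{equation}
Every $u\in\cV$ equals $\nabla^\perp\psi_u$ for a unique $\psi_u\in C_c^\infty(\cO)$. By \eqref{eq:Hardy}, the map $u\mapsto\psi_u$ extends to $\rH$.

Let us fix a positive number $\alpha\in(a,1/2)$ and put
\[
\kappa=\tfrac12-\alpha,\qquad\beta=\tfrac12+\alpha,\qquad X=(R_*^2+|x|^2)^{1/2},\qquad h=X^\alpha .
\]
If $R_*$ is large, then $h\ge1$ and $h\ge\delta$. A smooth function $\rho>0$ is called \emph{$\eps$-slow} if
\[
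|\nabla^l\rho|\le\eps\rho h^{-l},\qquad l=1,2,3 .
\]
For $\eps\le1$, sums, products and fixed real powers of $\eps$-slow functions are $C\eps$-slow. All weights in this paper are obtained by a bounded number of such operations from positive constants, from $X$, and from the functions $Y$ and $e^k$ of Section \ref{sec:cont}. These are $CR_*^{-1/2}$-slow. We fix $R_*$ so large that the resulting $\eps$ is as small as the absorptions in Sections \ref{sec:prel}, \ref{sec:F} and Appendix \ref{app:layer} require, and we call the weights simply \emph{slow}. We prove estimates for bounded weights. They extend to unbounded ones by monotone convergence, since $(\rho^{-1}+s)^{-1}$ is slow uniformly in $s>0$.

Let $\rho$ be slow. Applying \eqref{eq:Hardy} to $\sqrt\rho\,\varphi$ we get $|\varphi/\delta|_\rho\le C|\nabla\varphi|_\rho$. In particular,
\begin{equation}\label{eq:wH}
|\psi_u/h|_\rho\le|\psi_u/\delta|_\rho\le C|u|_\rho,\qquad|\psi_u/h^2|^2_\rho+|u/h|_\rho^2\le CD_\rho(u).
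\end{equation}
These inequalities will be used without further mention. If $\rho$ is bounded, the operator
\[
K_\rho u=\nabla^\perp(\rho\psi_u)=\rho u+\psi_u\nabla^\perp\rho
\]
is bounded in $\rH$ and in $\rV$, and
\begin{equation}\label{eq:K}
|K_\rho u-\rho u|_{1/\rho}\le C\eps|u|_\rho,\qquad|\nabla K_\rho u-\rho\nabla u|\le C\eps\rho\big(|u|/h+|\psi_u|/h^2\big).
\end{equation}
Hence $\dir u{K_\rho u}\ge\frac12D_\rho(u)$ and $|\nabla K_\rho u|^2_{1/\rho}\le2D_\rho(u)$.

\begin{lemma}\label{lem:Stokes}
Let $\rho$ be slow, $y\in D(A)$ and $u\in\rV$. Then
\begin{gather}
D_\rho(y)\le C|y|_\rho|Ay|_\rho,\qquad D_{\rho/h^2}(y)\le C|Ay|_\rho^2,\label{eq:S0}\\
D_\rho(u^t)\le D_\rho(u),\qquad\int_0^\infty|Au^t|_\rho^2\,dt\le CD_\rho(u).\label{eq:S1}
\end{gather}
\end{lemma}

\begin{proof}
We have $\frac12D_\rho(y)\le(Ay,K_\rho y)\le C|Ay|_\rho|y|_\rho$. With $\rho/h^2$ in place of $\rho$ this gives
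\[
D_{\rho/h^2}(y)\le C|Ay|_\rho|y/h^2|_\rho\le C|Ay|_\rho D_{\rho/h^2}(y)^{1/2}.
\]
This proves \eqref{eq:S0}. Next, let $t>0$ and $v=\partial_tu^t=-Au^t$. By \eqref{eq:K} and \eqref{eq:S0},
\[
(1-C\eps)|v|_\rho^2\le(v,K_\rho v)=-\dir{u^t}{K_\rho v}\le-\frac12\frac d{dt}D_\rho(u^t)+C\eps|v|_\rho^2 ,
\]
and \eqref{eq:S1} follows.
\end{proof}

\section{Stochastic Navier-Stokes equations}\label{sec:SNS}

No smallness of the data is assumed, so the substitution $u\mapsto\nu^{-1}u(\cdot/\nu)$ allows us to put $\nu=1$.

\begin{assumption}\label{ass}
\textbf{(H.1)} The domain $\cO\ne\R^2$ is simply connected and satisfies \eqref{eq:width}.

\noindent\textbf{(H.2)} The $W_l$ are independent standard Brownian motions, $f,\sigma_l\in\rV$, and for some $\mathfrak B<\infty$
\[
\int_\cO(1+|x|)^4\Big(|\nabla f|^2+\sum_l|\nabla\sigma_l|^2\Big)\,dx\le\mathfrak B .
\]
\end{assumption}

We denote by $\sigma:\ell^2\to\rH$ the operator $\xi\mapsto\sum\xi_l\sigma_l$. By \eqref{eq:Hardy}, the process $\sigma W$ is continuous in $\rV$. Subtracting it reduces \eqref{eq:NS} to a deterministic problem, which is solved in any open set as in \cite[Chapter III]{T}. Thus for each $u_0\in\rH$ there is a unique solution with paths in $C([0,\infty);\rH)\cap L^2_{\rm loc}([0,\infty);\rV)$. It is a continuous function of $u_0$ and of the path $\sigma W$. The formula $P_t\phi(u_0)=\E\phi(u(t))$ defines a Feller Markov semigroup on $\rH$.

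We will need a standard consequence of the Girsanov Theorem, see e.g.\ \cite{L}. Let $\xi$ be an adapted process with values in a finite dimensional subspace of $\ell^2$, and let $v$ solve \eqref{eq:NS} with $v(0)=v_0$ and with the additional drift $\sigma\xi$. Then the relative entropy satisfies
\begin{equation}\label{eq:ent}
\operatorname{Ent}\big(\operatorname{Law}(v(t))\,\big|\,P_t^*\delta_{v_0}\big)\le\frac12\,\E\int_0^\infty|\xi|^2\,ds,\qquad t\ge0 .
\end{equation}

\section{Localised energies}\label{sec:F}

For a measurable $\rho\ge0$ let
\[
F_\rho(u,v)=2\int_0^\infty\!\!\int_\cO\rho\,\nabla u^t:\nabla v^t\,dx\,dt,\qquad F_\rho(u)=F_\rho(u,u).
\]
The form $F_\rho$ is linear and increasing in $\rho$, and $F_1(u)=|u|_\rH^2$. If $\rho$ is bounded, then $F_\rho(u,v)=(M_\rho u,v)$ for a bounded symmetric operator $M_\rho$ in $\rH$.

\begin{lemma}\label{lem:F}
Let $\rho,\rho_1,\rho_2$ be slow, $u\in\rV$ and $s\in(0,1)$. Then
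\begin{gather}
F_{\rho/h^2}(u)\le CD_\rho(u),\qquad|u/h|_\rho^2\le CF_{\rho/h^2}(u)^{1/2}D_\rho(u)^{1/2},\label{eq:F1}\\
\big\|\rho_1^s\rho_2^{1-s}|u|^2\big\|_{L^{1/s}}\le C_s\,F_{\rho_1}(u)^sD_{\rho_2}(u)^{1-s}.\label{eq:GN}
\end{gather}
\end{lemma}

\begin{proof}
The first inequality follows from \eqref{eq:S0} and \eqref{eq:S1}. For the second one, we differentiate $|u^t/h|^2_\rho$ in $t$ and get $|u/h|_\rho^2\le2\int_0^\infty|u^t/h^2|_\rho|Au^t|_\rho\,dt$. It remains to use $|u^t/h^2|_\rho^2\le CD_{\rho/h^2}(u^t)$ and \eqref{eq:S1}.

To prove \eqref{eq:GN}, put $e(t)=|Au^t|_\rho^2$ and $g(t)=D_\rho(Au^t)$. We claim that
\begin{equation}\label{eq:sq}
\int_0^\infty(e+tg)\,dt\le CD_\rho(u),\qquad\int_0^\infty(te+t^2g)\,dt\le CF_\rho(u).
\end{equation}
Applying \eqref{eq:S1} to $Au^{t'}$ and integrating against $t'\,dt'$, we get $\int t^2|A^2u^t|_\rho^2\,dt\le C\int tg\,dt$. The last integral is finite by the spectral theorem. By \eqref{eq:S0}, $g\le Ce^{1/2}|A^2u^t|_\rho$. Hence $\int tg\le C(\int e)^{1/2}(\int tg)^{1/2}$, and the first inequality in \eqref{eq:sq} follows. The second is obtained by applying the first to $u^{t'}$ and integrating in $t'$.

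Now consider the following functions of $x$:
\[
S_-=\int_0^\infty t^{1-s}|Au^t|^2\,dt,\qquad S_+=\int_0^\infty t^{2-s}|Au^t|^2\,dt .
\]
The Gagliardo-Nirenberg inequality in $\R^2$, applied to $\sqrt\rho\,Au^t$, gives $\|\rho|Au^t|^2\|_{L^{1/s}}\le Ce^sg^{1-s}$. By the Minkowski and H\"older inequalities and \eqref{eq:sq},
\[
\|\rho_2S_-\|_{L^{1/s}}\le CD_{\rho_2}(u),\qquad\|\rho_1S_+\|_{L^{1/s}}\le CF_{\rho_1}(u).
\]
Finally, $|u|\le\int_0^\infty|Au^t|\,dt$. Splitting this integral at $t=S_+/S_-$, as in Carlson's inequality, we get $|u|^2\le CS_+^sS_-^{1-s}$. The H\"older inequality completes the proof.
\end{proof}

The next result says that $M_\rho$ is close to the multiplication by $\rho$. We put $\vartheta=1/11$.

\begin{prop}\label{prop:M}
Let $\rho$ and $m$ be bounded slow weights with $|\nabla^l\rho|\le mh^{-l}$, $l=1,2,3$. Then $M_\rho$ is bounded in $\rV$. For $u\in\rV$ put $Z=M_\rho u-\rho u\in H_0^1$ and $\Xi=|\nabla Z|+m|u|/h$. Then, for every bounded slow weight $\eta$,
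\begin{equation}\label{eq:Xi}
\int_\cO\eta\,m^{-2}\,\Xi^2\,dx\le CF_{\eta/h^2}(u)^\vartheta D_\eta(u)^{1-\vartheta}\le CD_\eta(u).
\end{equation}
Moreover, $\dir u{M_\rho u}=D_\rho(u)$ and, for all $v\in\rV$,
\begin{equation}\label{eq:b}
|b(v,u,M_\rho u)|\le\int|v||u|\,\Xi,\qquad|b(u,v,M_\rho u)|\le\int\rho|\nabla v||u|^2+\int|v||u|\,\Xi .
\end{equation}
\end{prop}

\begin{proof}
Let $z=M_\rho u-K_\rho u\in\rH$, so that $Z=z+\psi_u\nabla^\perp\rho$. By \eqref{eq:F1}, the terms $\nabla(\psi_u\nabla^\perp\rho)$ and $m|u|/h$ satisfy \eqref{eq:Xi}. It remains to estimate $\nabla z$.

Let $y\in D(A)$ and $v=Ay$. An integration by parts gives, for $w\in\rH$,
\[
(K_\rho w,v)-(w,K_\rho v)=\int\psi_w\big(2\nabla\rho\cdot\nabla\psi_v+\psi_v\Delta\rho\big).
\]
We use this identity with $w=Au^t$ and with $v^t$ in place of $v$. It yields
\[
-\frac d{dt}(K_\rho u^t,v^t)=\dir{u^t}{K_\rho v^t}+\dir{K_\rho u^t}{v^t}+\int\psi_{Au^t}\big(2\nabla\rho\cdot\nabla\psi_{v^t}+\psi_{v^t}\Delta\rho\big).
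\]
Each of the first two terms equals $\int\rho\nabla u^t:\nabla v^t$ plus terms containing derivatives of $\rho$. In the second one we integrate these terms by parts, so that no derivative falls on $v^t$. Thus the right hand side equals $2\int\rho\nabla u^t:\nabla v^t$ up to an error not greater than
\[
C\int\frac mh\Big(|\psi_{Au^t}|+|\nabla u^t|+\frac{|u^t|}h+\frac{|\psi_{u^t}|}{h^2}\Big)\Big(|v^t|+\frac{|\psi_{v^t}|}h\Big)dx .
\]
We integrate over $t>0$ and use the Schwarz inequality with the weights $\eta$ and $m^2/\eta$. By \eqref{eq:S1} applied to $y$,
\begin{equation}\label{eq:dual}
|(z,Ay)|\le CQ^{1/2}D_{m^2/\eta}(y)^{1/2},\qquad Q:=F_{\eta/h^2}(u)+\int_0^\infty|\psi_{Au^t}/h|^2_\eta\,dt .
\end{equation}
By Lemma \ref{lem:layer} and \eqref{eq:S1}, $Q\le Cs^{1/5}D_\eta(u)+Cs^{-2}F_{\eta/h^2}(u)$ for all $s\in(0,1]$. In view of \eqref{eq:F1}, optimising in $s$ gives $Q\le CF_{\eta/h^2}(u)^\vartheta D_\eta(u)^{1-\vartheta}$.

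Taking $\eta=1$ and $y=1_{[0,N]}(A)z$, $N\to\infty$, we see that $z\in\rV$ and $\|z\|\le C\|u\|$. By \eqref{eq:S1} we can now extend \eqref{eq:dual} to all $y\in\rV$, with $\dir zy$ on the left. If $\eta/m^2$ is bounded, the choice $y=K_{\eta/m^2}z$ gives $D_{\eta/m^2}(z)\le CQ$. In general we replace $\eta$ by $(\eta^{-1}+sm^{-2})^{-1}$ and let $s\to0$. This proves \eqref{eq:Xi}.

For $u\in D(A)$ we have $(Au,M_\rho u)=-\int_0^\infty\frac d{dt}D_\rho(u^t)\,dt=D_\rho(u)$, and this extends to $\rV$ by continuity. Finally, \eqref{eq:b} follows from the identities
\[
b(v,u,\rho u)=-\tfrac12\int|u|^2v\cdot\nabla\rho,\qquad b(v,u,Z)=-b(v,Z,u),\qquad b(u,v,Z)=-b(u,Z,v).\qedhere
\]
\end{proof}

\section{Existence of an invariant measure}\label{sec:ex}

From now on Assumption \ref{ass} is in force. Let $R\ge R_*$ be a large number, $r_j=2^jR$, and
\[
\chi_0=1,\qquad\chi_j=\frac{X^2}{r_j^2+X^2},\quad j\ge1 .
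\]
Changing the notation slightly, we write $F_j$, $D_j$, $M_j$ for $F_{\chi_j}$, $D_{\chi_j}$, $M_{\chi_j}$. Thus $F_0(u)=|u|_\rH^2$, $D_0(u)=\|u\|^2$, and $F_j$, $D_j$ decrease in $j$. For $\lambda>0$ and $J\ge0$ we define
\[
\Theta_J=\sum_{j=0}^J2^{j-J}e^{\lambda F_j},\qquad\cD_J=\sum_{j=0}^J2^{j-J}e^{\lambda F_j}D_j .
\]
Obviously,
\begin{equation}\label{eq:Th}
\max\big(e^{\lambda F_J},2^{-J}e^{\lambda F_0}\big)\le\Theta_J\le2e^{\lambda F_0},\qquad\cD_J\ge\max\big(\Theta_JD_J,\,2^{-J}e^{\lambda F_0}D_0\big).
\end{equation}

\begin{prop}\label{prop:Lyap}
There exist $R$, $\lambda\in(0,1]$ and $\fb\ge1$, depending only on $\cO$ and $\mathfrak B$, such that along every solution of \eqref{eq:NS} and for every $J\ge0$,
\begin{equation}\label{eq:Lyap}
d\Theta_J\le\lambda\Big(2\fb\,2^{-J}\Theta_J-\frac14\cD_J\Big)dt+dN_J ,
\end{equation}
where $N_J$ is a continuous local martingale.
\end{prop}

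\begin{proof}
The constants $C$, $C_i$ and $\fb$ in this proof do not depend on $R$ and $\lambda$. Since $M_j$ is symmetric and bounded in $\rV$, the It\^o formula gives
\[
dF_j=\Big(-2D_j-2b(u,u,M_ju)+2F_j(u,f)+\sum_lF_j(\sigma_l)\Big)dt+2\sum_lF_j(u,\sigma_l)\,dW_l .
\]
By the Schwarz inequality and \eqref{eq:F1}, for any $g\in\rV$,
\[
F_j(u,g)^2\le F_{\chi_j/h^2}(u)F_{\chi_jh^2}(g)\le CD_j(u)D_{\chi_jh^4}(g),\qquad F_j(g)\le CD_{\chi_jh^4}(g).
\]
Note that $\chi_jh^4\le4^{-j}X^4$. So, for a suitable $\fb\ge1$, the terms with $f$ and $\sigma_l$ in the drift are at most $\frac12D_j+\fb4^{-j}$, and the quadratic variation grows at a rate at most $\fb D_j$.

The nonlinear term vanishes for $j=0$. For $j\ge1$ we apply Proposition \ref{prop:M} with $\rho=\eta=\chi_j$ and $m=C\chi_j(1-\chi_j)h/X$. Since $\chi_jX^{2\alpha-2}\le r_j^{2\alpha-2}$, inequality \eqref{eq:GN} with $s=1/2$, $\rho_1=1-\chi_j$, $\rho_2=1$ gives
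\[
2|b(u,u,M_ju)|\le\frac12D_j+Cr_j^{2\alpha-2}\int(1-\chi_j)|u|^4\le\frac12D_j+Cr_j^{2\alpha-2}(F_0-F_j)D_0 .
\]
Now $\lambda(F_0-F_j)e^{\lambda F_j}\le e^{\lambda F_0}$. Hence, if $\lambda\fb\le1$, the drift of $e^{\lambda F_j}$ is at most
\[
-\frac\lambda2e^{\lambda F_j}D_j+\lambda\fb4^{-j}e^{\lambda F_0}+Cr_j^{2\alpha-2}e^{\lambda F_0}D_0 .
\]
We multiply by $2^j$ and sum over $j\le J$. Since $2-2\alpha>1$, the drift of $2^J\Theta_J$ is at most
\begin{equation}\label{eq:drift}
-\frac\lambda22^J\cD_J+2\lambda\fb\,e^{\lambda F_0}+C_1R^{2\alpha-2}2^J\cD_J .
\end{equation}
Next, $\chi_j-\chi_{j+1}\le\chi_j(1-\chi_{j+1})\le r_{j+1}^{2\alpha}\chi_j/h^2$. Hence \eqref{eq:F1} gives
\begin{equation}\label{eq:step}
e^{\lambda F_j}-e^{\lambda F_{j+1}}\le\lambda e^{\lambda F_j}(F_j-F_{j+1})\le C_2\lambda r_j^{2\alpha}e^{\lambda F_j}D_j .
\end{equation}
Summing over $j<J$ we get $e^{\lambda F_0}\le\Theta_J+C_2\lambda R^{2\alpha}2^J\cD_J$. We put $\lambda=8C_1R^{2\alpha-2}$. Since $4\alpha<2$, we can choose $R$ so large that $\lambda\fb\le1$ and $2\fb C_2\lambda R^{2\alpha}\le1/8$. Then \eqref{eq:drift} gives \eqref{eq:Lyap}.
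\end{proof}

We fix these $R$ and $\lambda$. In the rest of this section the constants depend on $\cO$ and $\mathfrak B$. By localisation and the Fatou Lemma, \eqref{eq:Lyap} can be integrated in expectation. In particular,
\begin{equation}\label{eq:grow}
\E\Theta_J(u(t))\le\exp\big(2\lambda\fb2^{-J}(t-s)\big)\,\E\Theta_J(u(s)),\qquad0\le s\le t .
\end{equation}

\begin{cor}\label{cor:ex}
The semigroup $(P_t)_{t\ge0}$ has an invariant probability measure on $\rH$.
\end{cor}

\begin{proof}
Let $u_0=0$. The function $\Theta_J$ attains its minimum at $0$, and $\Theta_J(0)\le2$. We multiply \eqref{eq:Lyap} by $2^J$, integrate, use \eqref{eq:grow} and let $J\to\infty$. This gives
\[
\E\int_0^T\sum_{j\ge0}2^jD_j(u(t))\,dt\le16\fb T .
\]
Since $\sum_j2^j\chi_j\ge X/(4R)$, the time averages of $\E D_X(u(t))$ are bounded. By \eqref{eq:wH}, $D_X(u)$ controls $\int X^{1-2\alpha}|u|^2$. By the Rellich Theorem, the sets $\{u\in\rV:D_X(u)\le L\}$ are therefore relatively compact in $\rH$, and the Krylov-Bogoliubov Theorem applies.
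\end{proof}

\begin{remark}
The same proofs apply to a multiplicative noise $\sum_l\sigma_l(u)\,dW_l$, provided that $u\mapsto(\sigma_l(u))_l$ is Lipschitz from $\rH$ to $\ell^2(\rH)$ and (H.2) holds uniformly in $u$.
\end{remark}

We will also need bounds at fixed times. Let $\theta_J=\Theta_J/(2-2^{-J})$. This is a weighted mean of the $e^{\lambda F_j}$, $j\le J$. So $\theta_J\ge e^{\lambda F_J}$, and $\theta_J(u)\to1$ as $J\to\infty$ for every $u\in\rH$. We put
\[
\cU(u)=\sum_{J\ge0}2^{\kappa J/2}\big(\theta_J(u)-1\big)\in[0,\infty].
\]
If $u\in\rV$ and $D_{X^2}(u)<\infty$, then $F_j(u)\le CD_{\chi_jh^2}(u)\le C2^{-j}D_{X^2}(u)$, and so $\cU(u)<\infty$.

\begin{lemma}\label{lem:mom}
There are constants $C$, $C_*$ such that for all $u_0\in\rH$, $t>0$ and $J\ge0$,
\begin{gather}
\limsup_{t\to\infty}\E\theta_J(u(t))\le\exp(C2^{-\kappa J}),\label{eq:U0}\\
\E\,\cU(u(t))\le C\big(1+\cU(u_0)\big),\qquad\E e^{\lambda|u(t)|_\rH^2}\le C_*\big(1+t^{-\kappa/2}\cU(u_0)\big).\label{eq:U1}
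\end{gather}
Every invariant measure $\mu$ satisfies $\int\big(\cU(u)+e^{\lambda|u|^2_\rH}\big)\,\mu(du)<\infty$.
\end{lemma}

\begin{proof}
Put $y_j(t)=\E\theta_j(u(t))$ and $t_j=2^{\beta j}$. Summing \eqref{eq:step} we get
\[
\theta_j\le e^{\lambda F_{j+1}}+C2^{2\alpha j}\cD_{j+1}\le\theta_{j+1}+C2^{2\alpha j}\cD_{j+1}.
\]
By \eqref{eq:Lyap}, each interval $[s,s+t_j]$ contains a time at which $\E\cD_{j+1}\le Cy_{j+1}(s)/t_j$. We use \eqref{eq:grow} before and after this time. Since $2^{2\alpha j}/t_j=t_j2^{-j}=2^{-\kappa j}$, we obtain
\[
y_j(s+t_j)\le\exp(C2^{-\kappa j})\,y_{j+1}(s).
\]
Given $t$ and $J$, let $J'\ge J$ be the largest integer with $\sum_{J\le j<J'}t_j\le t$. The remaining time is less than $t_{J'}$, and we cover it by \eqref{eq:grow} at the level $J'$. Then we descend from $J'$ to $J$ and get
\[
y_J(t)\le\exp(C2^{-\kappa J})\,\theta_{J'}(u_0),\qquad\text{where }J'\ge J\text{ and }2^{J'}\ge ct .
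\]
This implies \eqref{eq:U0} and, for $J=0$, the second inequality in \eqref{eq:U1}. It also gives
\[
y_J(t)-1\le C2^{-\kappa J}+C\big(\theta_{J'}(u_0)-1\big).
\]
We multiply by $2^{\kappa J/2}$ and sum over $J$. Since $J\le J'$, the first inequality in \eqref{eq:U1} follows. Finally, if $\mu$ is invariant, then $\int\min(\theta_J,L)\,d\mu\le\exp(C2^{-\kappa J})$ for every $L$, by \eqref{eq:U0} and the Fatou Lemma. This proves the last claim.
\end{proof}

\section{The continuous dependence on the initial state, uniformly in time}\label{sec:cont}

Let $n$ be a large integer and $r=r_n$. We put
\[
Y=(r^2+|x|^2)^{1/2},\qquad k=Y^\kappa,\qquad k_i=(2^ir)^\kappa,
\]
\[
\rho_i=\frac1{1+e^{k_i-k}+e^{k-k_{i+1}}}\quad(i\ge0),\qquad\phi_i=\frac1{1+e^{2(k-k_{i-1})}},\quad q_i=3e^{k_{i-1}-k_i}\quad(i\ge1).
\]
Thus $\rho_i\ge1/3$ on the shell $\{2^ir\le Y\le2^{i+1}r\}$. More precisely, $3\rho_i\ge\max(e^{-|k-k_i|},e^{-|k-k_{i+1}|})$, and this implies
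\begin{equation}\label{eq:tails}
\rho_i\phi_i\le q_i\rho_{i-1},\qquad\rho_i1_{\{k>k_{i+2}\}}\le q_{i+1}\rho_{i+1}.
\end{equation}
We have $Y\ge X$ and $|\nabla^lk|\le CY^{-l\beta}$. So Proposition \ref{prop:M} applies to $\rho=\rho_i$ and to $\rho=\rho_i\phi_{i'}$ with $m=C\rho Y^{-1/2}$. For these weights, \eqref{eq:Xi}, the weighted Hardy inequality and the bound $Y/h^2\ge r^{2\kappa}$ give
\begin{equation}\label{eq:Z}
|M_\rho w-\rho w|^2_{1/\rho}\le Cr^{-2\kappa}D_\rho(w).
\end{equation}
For $w\in\rV$ we write
\[
a_i=F_{\rho_i}(w),\qquad d_i=D_{\rho_i}(w),\qquad\cN(w)=F_{1/Y}(w)\le\frac3r\sum_{i\ge0}2^{-i}a_i .
\]
Note that $\cN^{1/2}$ is a continuous norm on $\rH$.

Now we define a feedback control. Let $0\le\zeta\le1$ be a smooth function such that $\zeta=1$ for $|x|\le16r$, $\zeta=0$ for $|x|\ge32r$, and $|\nabla\zeta|\le C/r$. Put $Kw=\nabla^\perp(\zeta^2\psi_w)$. Let $\mathbb B$ be the disc of radius $33r$, and let $\rH_{\mathbb B}$ be the closure in $\rH$ of the fields from $\cV$ supported in $\mathbb B$. Choose a sequence of such fields which is total in $\rH_{\mathbb B}$. Let $\rH_0\subset\cV$ be the span of the first $N$ of them, $\Pi_N$ the orthogonal projection onto $\rH_0$, and $\cT=\Pi_NK$. By the Rellich Theorem,
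\begin{equation}\label{eq:Rel}
|(K-\cT)w|_\rH\le\eps_N\|Kw\|_{H^1},\qquad\text{where }\eps_N\to0\text{ as }N\to\infty .
\end{equation}
Let $u$ solve \eqref{eq:NS}, and let $v$ solve \eqref{eq:NS} with the additional drift $-\Lambda\cT(v-u)$, where $\Lambda>0$. Then $w=v-u$ satisfies
\begin{equation}\label{eq:w}
\partial_tw+Aw+B(u,w)+B(w,u)+B(w,w)+\Lambda\cT w=0 .
\end{equation}
Below, $D_j$, $\Theta_j$ and $\cD_j$ are evaluated at $u$. We put $j(0)=j(1)=0$ and $j(i)=n+i$ for $i\ge2$.

\begin{lemma}\label{lem:ai}
There are constants $C_0\ge1$ and $c_0>0$, depending only on $\alpha$, with the following property. Given $\Lambda$, let $n$ be large enough, and then let $N$ be large enough. Put $g_0=g_1=\Lambda/4$ and $g_i=c_0(2^ir)^{-2\alpha}$ for $i\ge2$. Then at almost every time at which $\cN(w)\le c_0$, and for all $i\ge0$,
\[
\dot a_i+\tfrac12d_i\le\big(C_0D_{j(i)}-g_i\big)a_i+1_{\{i\ge2\}}C_0D_0\min(a_i,q_ia_{i-1})+g_i\min(a_i,q_{i+1}a_{i+1}).
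\]
\end{lemma}

\begin{proof}
In this proof $C$ and $c$ depend only on $\alpha$, while $C_r$ may also depend on $r$. Let $M=M_{\rho_i}$, and let $Z$, $\Xi$ correspond to $w$ and $\rho_i$ as in Proposition \ref{prop:M}. By \eqref{eq:w} and \eqref{eq:b},
\begin{equation}\label{eq:a0}
\dot a_i+2d_i\le2\int\big(\rho_i|\nabla u||w|^2+2|u||w|\,\Xi\big)+2\int|w|^2\,\Xi-2\Lambda(\cT w,Mw).
\end{equation}

\emph{The terms with $u$.} Let $S$ be a set, and let $\chi$ and $\eta\le\rho_i$ be bounded slow weights with $\chi\ge c$ and $\eta\ge c\rho_i$ on $S$. By \eqref{eq:GN} with $s=1/2$,
\[
\int_S\rho_i|\nabla u||w|^2\le C\big(D_\chi(u)F_\eta(w)\,d_i\big)^{1/2}.
\]
On $S$ we have $m\le C\eta h^{-\vartheta}$. Hence
\[
\int_S|u||w|\,\Xi\le C\big\|\sqrt\chi\,h^{-\vartheta}u\big\|_{L^{2/\vartheta}}\big\|\sqrt\eta\,w\big\|_{L^{2/(1-\vartheta)}}\big\|\sqrt\eta\,\Xi/m\big\|_{L^2}.
\]
By \eqref{eq:GN} with $s=\vartheta$, $\rho_1=\chi/h^2$, $\rho_2=\chi$, and by \eqref{eq:F1}, the square of the first norm is at most $CD_\chi(u)$. By \eqref{eq:GN} and \eqref{eq:Xi}, the squares of the other two are at most $CF_\eta(w)^{1-\vartheta}d_i^\vartheta$ and $CF_\eta(w)^\vartheta d_i^{1-\vartheta}$. So this integral obeys the same bound as the previous one.

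For $i=0,1$ we take $S=\cO$, $\chi=1$, $\eta=\rho_i$. For $i\ge2$ we take $\chi=\chi_{n+i}$, $\eta=\rho_i$ on the set $\{k\ge k_{i-1}\}$, and $\chi=1$, $\eta=\rho_i\phi_i$ on its complement. By \eqref{eq:tails}, the first term on the right of \eqref{eq:a0} is at most
\[
\tfrac14d_i+C_0D_{j(i)}a_i+1_{\{i\ge2\}}C_0D_0\min(a_i,q_ia_{i-1}).
\]

\emph{The cubic term.} By \eqref{eq:Xi} and \eqref{eq:GN}, if $c_0$ is small, then
\[
2\int|w|^2\,\Xi\le Cd_i^{1/2}\Big(\int\rho_iY^{-1}|w|^4\Big)^{1/2}\le C\cN(w)^{1/2}d_i\le\tfrac14d_i .
\]

\emph{The control.} We have $Kw=\zeta^2w+2\zeta\psi_w\nabla^\perp\zeta$ and $Mw=\rho_iw+Z$. Moreover, $|\psi_w\nabla\zeta|_{\rho_i}^2\le Cr^{4\alpha-2}d_i$. Together with \eqref{eq:Z} this gives
\[
(Kw,Mw)\ge\tfrac12|\zeta w|^2_{\rho_i}-Cr^{-2\kappa}d_i .
\]
Next, $\sup_{\mathbb B}\rho_i\le C_r\inf_{\mathbb B}\rho_i$ uniformly in $i$. Hence $\|Kw\|_{H^1}\|Mw\|_{L^2(\mathbb B)}\le C_rd_i$. The field $(K-\cT)w$ vanishes outside $\mathbb B$, so \eqref{eq:Rel} gives
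\[
-2\Lambda(\cT w,Mw)\le-\Lambda|\zeta w|^2_{\rho_i}+\Lambda\big(Cr^{-2\kappa}+C_r\eps_N\big)d_i\le-\Lambda|\zeta w|^2_{\rho_i}+\tfrac12d_i ,
\]
provided that $n$, and then $N$, are large.

\emph{The decay.} It remains to show that
\[
\tfrac12d_i+\Lambda|\zeta w|_{\rho_i}^2\ge g_ia_i-g_i\min(a_i,q_{i+1}a_{i+1}).
\]
Let $a_i'$ be the value of $F_\rho(w)$ for $\rho=\rho_i1_{\{k\le k_{i+2}\}}$. By \eqref{eq:tails}, $a_i\le a_i'+\min(a_i,q_{i+1}a_{i+1})$. So it suffices to prove that $g_ia_i'\le\frac12d_i+\Lambda|\zeta w|^2_{\rho_i}$.

By \eqref{eq:F1}, $a_i'\le C(2^ir)^{2\alpha}d_i$. This settles the case $i\ge2$ if $c_0$ is small. For $i=0,1$ put $\rho=\rho_i\phi_4$. Then by \eqref{eq:Z},
\[
a_i'\le2(M_\rho w,w)\le4|w|^2_\rho+Cr^{-2\kappa}d_i .
\]
For large $n$ we have $\phi_4h^2\le r^{-2\kappa}$ on $\{|x|\ge16r\}$. Hence $|w|^2_\rho\le|\zeta w|^2_{\rho_i}+Cr^{-2\kappa}d_i$. As $\Lambda r^{-2\kappa}$ is small, the claim follows.
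\end{proof}

We now choose
\[
p=\frac\lambda{8C_0}\le\frac18,\qquad\Lambda=256\,C_0\fb,\qquad\cG=\big\{u\in\rH:\ e^{\lambda|u|_\rH^2}\le4C_*\big\},
\]
with $C_*$ from \eqref{eq:U1}, and we define
\[
\Phi(u,w)=\sum_{i\ge0}\Theta_{j(i)}(u)\,b_i,\qquad b_i=(2^{-i}a_i)^p,\qquad\Phi_*=(c_0r/3)^p .
\]
Since $p\le1$ and $a_i\le|w|^2_\rH$, we have
\begin{equation}\label{eq:PhiN}
\cN(w)\le\frac3r\,\Phi(u,w)^{1/p},\qquad\Phi(u,w)\le\frac2{1-2^{-p}}\,e^{\lambda|u|_\rH^2}|w|_\rH^{2p}.
\end{equation}
We fix $n$ so large that Lemma \ref{lem:ai} applies, that
\begin{equation}\label{eq:G}
\Phi(u,v-u)\le\Phi_*/8,\qquad u,v\in\cG,
\end{equation}
and that, for all $i\ge1$,
\begin{equation}\label{eq:n}
8\lambda\fb\,2^{-j(i)}\le pg_i,\qquad2^{n+i+1}q_{i+1}^p\le1,\qquad2^{n+i+4}g_{i-1}q_i^p\le g_i .
\end{equation}
This is possible because $\Phi_*\to\infty$ as $n\to\infty$, $2\alpha<1$, and $q_i^p\le3\exp(-cp\,2^{\kappa(n+i)})$. For $i=0,1$ the first inequality in \eqref{eq:n} holds by the choice of $\Lambda$. Then we fix $N$ as in Lemma \ref{lem:ai}. The space $\rH_0$ is now determined, and it depends only on $\cO$ and $\mathfrak B$.

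Let $\Phi(t)=\Phi(u(t),w(t))$ and $\tau=\inf\{t\ge0:\Phi(t)\ge\Phi_*\}$. From now on we switch the control off at the time $\tau$.

\begin{prop}\label{prop:Phi}
For all $u_0,v_0\in\rH$ and $t\ge0$,
\begin{equation}\label{eq:super}
\E\Phi(t\wedge\tau)+\frac p2\,\E\int_0^{t\wedge\tau}\Big(a_0^{p-1}d_0+\sum_ig_i\Theta_{j(i)}b_i\Big)ds\le\Phi(0).
\end{equation}
\end{prop}

\begin{proof}
If $w$ vanishes at some time, then it vanishes afterwards, and we interpret the integrand as zero. Before that time all the $a_i$ are positive. For $t<\tau$ we have $\cN(w)\le c_0$ by \eqref{eq:PhiN}, so Lemma \ref{lem:ai} applies. Since $a^{p-1}\min(a,a')\le(a')^p$, it gives
\[
\dot b_i+\frac p2\,\frac{b_id_i}{a_i}\le p\Big(\big(C_0D_{j(i)}-g_i\big)b_i+1_{\{i\ge2\}}C_0D_0q_i^pb_{i-1}+2g_iq_{i+1}^pb_{i+1}\Big).
\]
We combine this with \eqref{eq:Lyap}. There is no cross variation, because $b_i$ is absolutely continuous. Leaving aside the terms with $d_i$, the coefficient of $b_i$ in the drift of $\Phi$ is at most
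\begin{align*}
&\big(2\lambda\fb2^{-j(i)}-pg_i\big)\Theta_{j(i)}+1_{\{i\ge1\}}\,2pg_{i-1}q_i^p\,\Theta_{j(i-1)}\\
&\qquad-\frac\lambda4\cD_{j(i)}+pC_0\Theta_{j(i)}D_{j(i)}+1_{\{i\ge1\}}\,pC_0D_0q_{i+1}^p\,\Theta_{j(i+1)} .
\end{align*}
By \eqref{eq:Th}, $\Theta_{j(i-1)}\le2^{n+i+1}\Theta_{j(i)}$. So by \eqref{eq:n} the first line is at most $-\frac12pg_i\Theta_{j(i)}$. Again by \eqref{eq:Th},
\[
\Theta_{j(i)}D_{j(i)}\le\cD_{j(i)},\qquad D_0\Theta_{j(i+1)}\le2^{n+i+1}\cD_{j(i)} .
\]
Since $pC_0=\lambda/8$, the second line is not positive.

To justify the summation, we stop the processes when $|u|_\rH+|w|_\rH+\int\|u\|^2\,ds$ reaches a large level. Up to that time $\Theta_{j(i)}b_i=O(2^{-ip})$. So we can take expectations in the sum over $i\le I$, and the only extra term, which contains $b_{I+1}$, vanishes as $I\to\infty$. The Fatou Lemma removes the localisation.
\end{proof}

In what follows we assume that $\rH_0\subset\operatorname{Ran}\sigma$, and we allow the constants to depend on all the data. Let $\mathcal F$ be the class of functions $\phi:\rH\to[-1,1]$ such that $|\phi(u)-\phi(v)|\le\cN(u-v)^{1/2}$.

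\begin{cor}\label{cor:coupling}
\textup{(1)} For all $\phi\in\mathcal F$ and $u_0,v_0\in\rH$,
\[
\sup_{t\ge0}|P_t\phi(u_0)-P_t\phi(v_0)|\le C\,\Phi(u_0,v_0-u_0)^{1/2}.
\]
\textup{(2)} There are $\pi_0,c>0$ with the following property. For all $u_0,v_0\in\cG$ and $T\ge2$ there exist $T'\in[0,T]$ and a coupling of $P_{T'}^*\delta_{u_0}$ and $P^*_{T'}\delta_{v_0}$ which gives mass at least $\pi_0$ to the set $\{(u,v):\Phi(u,v-u)\le CT^{-c}\}$.
\end{cor}

\begin{proof}
The control equals $\sigma\xi$, where $\xi=-1_{\{t<\tau\}}\Lambda\sigma^{-1}\cT w$ and $\sigma^{-1}$ is a linear right inverse of $\sigma$ on $\rH_0$. For $t<\tau$ we have $a_0^p\le\Phi_*$, and so $|\xi|^2\le Cd_0\le Ca_0^{p-1}d_0$. By \eqref{eq:ent} and \eqref{eq:super},
\begin{equation}\label{eq:ent2}
\operatorname{Ent}\big(\operatorname{Law}(v(t))\,\big|\,P_t^*\delta_{v_0}\big)\le C\Phi(0),\qquad\PP(\tau<\infty)\le\Phi(0)/\Phi_* .
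\end{equation}

(1) For $t<\tau$ we have $\cN(w)^{1/2}\le C\Phi(t)$ by \eqref{eq:PhiN}. Hence $\E|\phi(u(t))-\phi(v(t))|\le C\Phi(0)$. By the Pinsker inequality, $|\E\phi(v(t))-P_t\phi(v_0)|\le C\Phi(0)^{1/2}$. As $\phi$ is bounded, the claim follows.

(2) By \eqref{eq:G}, $\PP(\tau<\infty)\le1/8$. By \eqref{eq:super}, there is $T'\in[0,T]$ such that
\[
\E\Big(1_{\{\tau>T'\}}\sum_ig_i\Theta_{j(i)}b_i(T')\Big)\le C/T .
\]
Choose $I\ge1$ with $2^{I-1}<T^{1/\beta}\le2^I$. By \eqref{eq:grow}, $\E\Theta_{j(i)}(u(T'))\le C$ for $i>I$. By \eqref{eq:grow} with $J=0$, $\log P_{T'}\Theta_0\le CT$ on $\cG$. The Jensen inequality for $u$, and the entropy inequality with \eqref{eq:ent2} for $v$, then give $\E|w(T')|_\rH^2\le CT$. By the Chebyshev inequality, with probability at least $1/2$ we have at the time $T'$
\[
\sum_{i\le I}\Theta_{j(i)}b_i\le\frac{C2^{2\alpha I}}T,\qquad\sum_{i>I}\Theta_{j(i)}b_i\le|w|_\rH^{2p}\sum_{i>I}2^{-ip}\Theta_{j(i)}\le C\big(T2^{-I}\big)^p .
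\]
Since $2\alpha<\beta<1$, we have $\Phi(T')\le CT^{-c}$ on this event.

Let $\pi$ be the law of $(u(T'),v(T'))$, and let $\varrho$ be the density of its second marginal with respect to $P_{T'}^*\delta_{v_0}$. By \eqref{eq:ent2} there is $L\ge1$, independent of $u_0$, $v_0$ and $T$, such that $\pi(\varrho(v)>L)\le1/4$. Restrict $L^{-1}\pi$ to the set where $\Phi\le CT^{-c}$ and $\varrho(v)\le L$. This measure has mass at least $\pi_0=1/(4L)$, and its marginals are dominated by $P_{T'}^*\delta_{u_0}$ and $P^*_{T'}\delta_{v_0}$. Adding the normalised product of the two remainders, we obtain the required coupling.
\end{proof}

\section{Uniqueness of the invariant measure and mixing}\label{sec:mix}

Let us write $\cU(u,v)=1+\cU(u)+\cU(v)$.

\begin{prop}\label{prop:mix}
Assume that $\rH_0\subset\operatorname{Ran}\sigma$. Then there are $C,c>0$ such that
\[
|P_t\phi(u)-P_t\phi(v)|\le Ct^{-c}\,\cU(u,v),\qquad\phi\in\mathcal F,\quad u,v\in\rH,\quad t\ge1 .
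\]
\end{prop}

\begin{proof}
Put $\Delta_t(u,v)=\sup_{s\ge t}|P_s\phi(u)-P_s\phi(v)|\le2$. For any coupling $\pi$ of $P_{s}^*\delta_u$ and $P_{s}^*\delta_v$ we have
\[
\Delta_{t+s}(u,v)\le\int\Delta_t\,d\pi,\qquad\int\cU\,d\pi\le L\,\cU(u,v),
\]
where the constant $L\ge2$ comes from \eqref{eq:U1}. Fix $T\ge2$. We prove by induction that
\begin{equation}\label{eq:ind}
\Delta_{2mT}\le z_m+L^{2m}T^{-\kappa/2}\,\cU,\qquad\text{where }z_0=2,\quad z_{m+1}=(1-\pi_0/4)z_m+CT^{-c}.
\end{equation}
Assume this for some $m$. We use Corollary \ref{cor:coupling} for pairs in $\cG\times\cG$, and an arbitrary coupling for the other pairs. This gives
\[
\Delta_{(2m+1)T}\le\big(1-\pi_01_{\cG\times\cG}\big)z_m+CT^{-c}+L^{2m+1}T^{-\kappa/2}\,\cU .
\]
If $\cU(u,v)\le T^{\kappa/2}$, then by \eqref{eq:U1} each of the measures $P_T^*\delta_u$, $P_T^*\delta_v$ gives mass at least $1/2$ to $\cG$. Integrating the last inequality against their product, we obtain \eqref{eq:ind} for $m+1$. If $\cU(u,v)>T^{\kappa/2}$, this inequality is trivial.

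For large $t$ we take $T=\sqrt t$ and the largest $m$ with $L^{2m}\le T^{\kappa/4}$. Then $2mT\le t$, and $z_m$ is bounded by a negative power of $t$. The claim follows.
\end{proof}

We can now state and prove the main result of the paper.

\begin{theorem}\label{thm-placeholder}\label{thm:main}
Let $\nu>0$ and let Assumption \ref{ass} be satisfied.
\begin{enumerate}
\item[\textup{(1)}] Problem \eqref{eq:NS} has an invariant probability measure on $\rH$. There is $\lambda>0$ such that every invariant measure $\mu$ satisfies $\int e^{\lambda|u|_\rH^2}\mu(du)<\infty$.
\item[\textup{(2)}] There is a finite dimensional space $\rH_0\subset\cV$, depending only on $\cO$, $\nu$ and $\mathfrak B$, with the following property. If $\rH_0\subset\operatorname{Ran}\sigma$, then the invariant measure $\mu$ is unique and, for every $u_0\in\rH$,
\[
P_t^*\delta_{u_0}\to\mu\quad\text{weakly on $\rH$ as }t\to\infty .
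\]
\item[\textup{(3)}] Under the same condition there is $\gamma>0$ such that, whenever $u_0\in\rV$ and $\int_\cO|x|^2|\nabla u_0|^2\,dx<\infty$,
\[
\Big|P_t\phi(u_0)-\int_\rH\phi\,d\mu\Big|\le C(u_0)\,t^{-\gamma},\qquad t\ge1,
\]
for all $\phi:\rH\to[-1,1]$ with Lipschitz constant at most $1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) is contained in Corollary \ref{cor:ex} and Lemma \ref{lem:mom}. Let $\mu$ be any invariant measure, and write $\mu(\phi)=\int\phi\,d\mu$. We integrate the inequality of Proposition \ref{prop:mix} with respect to $\mu(dv)$. By Lemma \ref{lem:mom},
\begin{equation}\label{eq:rate}
|P_t\phi(u_0)-\mu(\phi)|\le Ct^{-c}\big(1+\cU(u_0)\big),\qquad\phi\in\mathcal F .
\end{equation}
The function $\cU$ is finite on the dense set $\cV$. So Corollary \ref{cor:coupling}(1) and \eqref{eq:PhiN} show that $P_t\phi(u_0)\to\mu(\phi)$ for all $u_0\in\rH$ and $\phi\in\mathcal F$.

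Now let $\phi$ be as in (3). Take $J\ge n$ and $\eps>0$, and let $S=\{u\in\rH:F_J(u)\le\eps^2\}$. Since $1-\chi_J\le r_J/Y$, we have
\[
|u-v|_\rH\le2\eps+\big(r_J\,\cN(u-v)\big)^{1/2},\qquad u,v\in S .
\]
Hence the function
\[
\tilde\phi(u)=\min\Big(1,\ \inf_{v\in S}\Big[\phi(v)+\big(r_J\,\cN(u-v)\big)^{1/2}\Big]\Big)
\]
satisfies $|\tilde\phi-\phi|\le2\eps$ on $S$, and $r_J^{-1/2}\tilde\phi\in\mathcal F$. Therefore
\[
|P_t\phi(u_0)-\mu(\phi)|\le4\eps+2\eps^{-2}\big(P_tF_J(u_0)+\mu(F_J)\big)+|P_t\tilde\phi(u_0)-\mu(\tilde\phi)| .
\]
Recall that $\lambda F_J\le\theta_J-1\le2^{-\kappa J/2}\cU$. We let $t\to\infty$, then $J\to\infty$, then $\eps\to0$. By Lemma \ref{lem:mom}, $P_t\phi(u_0)\to\mu(\phi)$. Since $\mu$ was an arbitrary invariant measure, this proves (2).

If $u_0$ is as in (3), then $\cU(u_0)<\infty$. Take $\eps=2^{-\kappa J/8}$. By \eqref{eq:U1} and \eqref{eq:rate}, the right hand side above is at most
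\[
C\big(1+\cU(u_0)\big)\big(2^{-\kappa J/8}+2^{J/2}t^{-c}\big).
\]
Choosing $2^J$ of order $t^c$, we obtain (3).
\end{proof}

\begin{remark}
The condition $\rH_0\subset\operatorname{Ran}\sigma$ involves no lower bound on the amplitude of the noise. Given any $f$ and $\sigma$ satisfying (H.2), let $\rH_0$ correspond to the bound $2\mathfrak B$. Adding arbitrarily small multiples of a basis of $\rH_0$ to the family $(\sigma_l)$ produces a noise to which parts (2) and (3) apply.
\end{remark}

\appendix

\section{An estimate for the stream function of $Ay$}\label{app:layer}

The following estimate controls the pressure created by the no-slip condition. It was used in the proof of Proposition \ref{prop:M}.

\begin{lemma}\label{lem:layer}
Let $\eta$ be a bounded slow weight, $y\in D(A)$ and $s\in(0,1]$. Then
\[
|\psi_{Ay}/h|^2_\eta\le Cs^{1/5}|Ay|^2_\eta+Cs^{-2}D_{\eta/h^2}(y).
\]
\end{lemma}

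\begin{proof}
Let $\omega=\operatorname{curl}y$. Testing $Ay$ against $\nabla^\perp\varphi$, $\varphi\in C_c^\infty(\cO)$, we see that $\Gamma=\psi_{Ay}+\omega$ is harmonic in $\cO$. Also $\Gamma/h\in L^2$. For a compactly supported Lipschitz function $\zeta$ we have $\int|\nabla(\zeta\Gamma)|^2=\int|\nabla\zeta|^2\Gamma^2$. So by \eqref{eq:Hardy},
\begin{equation}\label{eq:Cac}
\int\zeta^2\Gamma^2\delta^{-2}\le16\int|\nabla\zeta|^2\Gamma^2 .
\end{equation}
We apply this to
\[
\zeta=\sqrt\eta\,\min\Big(\frac\delta{sh},\Big(\frac\delta{sh}\Big)^{1/10}\Big).
\]
This is allowed, since $\zeta\Gamma/\delta\in L^2$ and $\cO$ can be exhausted by cut-off functions whose gradients are bounded by $C/\delta$.

On $\{\delta>sh\}$ we have $|\nabla\zeta|\le\zeta/(8\delta)$, because $\eta$ and $h$ are slow and $\delta\le h$. So this part of the right hand side of \eqref{eq:Cac} can be absorbed. On the same set, $\zeta^2/\delta^2\ge s^{-1/5}\eta/h^2$. On $\{\delta\le sh\}$ we have $|\nabla\zeta|\le C\sqrt\eta/(sh)$. Hence
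\[
|\Gamma/h|_\eta^2\le Cs^{1/5}\int_{\{\delta\le sh\}}\frac{\eta\,\Gamma^2}{(sh)^2}\le Cs^{1/5}\Big(|\psi_{Ay}/\delta|_\eta^2+s^{-2}|\omega/h|_\eta^2\Big).
\]
It remains to use \eqref{eq:wH} and $\psi_{Ay}=\Gamma-\omega$.
\end{proof}

\section{A counterexample}\label{app:counter}

The existence theorem of \cite{BMO} needs no decay of the noise. In that form it cannot be extended to any simply connected domain beyond the Poincar\'e class.

\begin{prop}
Assume that $\cO$ contains arbitrarily large discs. Then there exists $\sigma_1\in\rV$ such that problem \eqref{eq:NS} with $f=0$ and the noise $\sigma_1\,dW_1$ has no invariant probability measure on $\rH$.
\end{prop}

\begin{proof}
Choose disjoint discs in $\cO$ with radii $L_n\ge2^n$. Let $\varphi_n\in\cV$ be rescaled copies of one field, supported in these discs, with $|\varphi_n|_\rH=1$. Then $\|\nabla\varphi_n\|_{L^\infty}+|\Delta\varphi_n|_\rH\le CL_n^{-2}$. Put $\sigma_1=\sum_nL_n^{-1/8}\varphi_n$ and $t_n=L_n^{1/2}$.

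Suppose that $u$ is a stationary solution. Testing the equation against $\varphi_n$ we get
\[
\Big|\big(u(t_n)-u(0),\varphi_n\big)-L_n^{-1/8}W_1(t_n)\Big|\le CL_n^{-2}\int_0^{t_n}\big(1+|u|_\rH^2\big)\,dt .
\]
Given $u(0)$, the mean of $|u(t)|_\rH^2$ is at most $|u(0)|_\rH^2+|\sigma_1|_\rH^2\,t$. So the right hand side tends to $0$ in probability. The variables $(u(t_n)-u(0),\varphi_n)$ are tight by stationarity. But $L_n^{-1/8}W_1(t_n)$ is Gaussian with variance $L_n^{1/4}\to\infty$, which is a contradiction.
\end{proof}

\end{document}
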